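\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\val}{\operatorname{val}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{An Asymptotic Formula for the Noether Number\\ of Finite Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Noether number $\beta(G)$ of a finite abelian group $G$ is its Davenport constant. We prove an asymptotic formula for it that applies to all groups of rank at most $r$ as the exponent $n$ tends to infinity. For every $\varepsilon>0$ there is a finite list of systems of congruences, each labelled by a rational number, such that $\beta(G)/n$ is within $\varepsilon$ of the largest label of a system solvable in $G$. It follows that $\beta(G)$ is attained, up to $o(n)$, on a representation of dimension at most
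\[
\binom{2r-1}{r}+1 .
\]
This is an asymptotic counterpart, for generating invariants, of the small-support reduction behind the recent computation of the separating Noether number. We also prove that every limit of $\beta(G)/n$ in bounded rank is rational. As an application, the upper limit of $\beta(C_{m_1n}\oplus\cdots\oplus C_{m_rn})/n$ is a rational number, and it is a true limit along the primes that split in a suitable number field. The proof decomposes a long sequence into boundedly many homogeneous parts, and then reduces the number of parts by working modulo an auxiliary prime.
\end{abstract}

\section{Introduction}

For a finite group $G$ and a finite-dimensional complex $G$-module $V$, let $\beta(G,V)$ be the least $d$ such that the invariants of degree at most $d$ generate $\mathbb{C}[V]^G$. The \emph{Noether number} $\beta(G)$ is the maximum of $\beta(G,V)$ over all $V$; it is at most $|G|$ by \cite{Noether16}. When $G\cong C_{n_1}\oplus\cdots\oplus C_{n_r}$ with $1<n_1\mid\cdots\mid n_r$, it equals the Davenport constant $\DD(G)$ \cite{Schmid91}, and
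\[
\beta(G)=\DD(G)\ge \DD^*(G):=1+\sum_{i=1}^r(n_i-1).
\]
Equality holds for $p$-groups and in rank at most two \cite{Olson}. It can fail in rank four \cite{GS}, and it is conjectured in rank three (see \cite{GG06,PRT}).

The situation is much better if the invariants are only required to separate orbits. Domokos \cite{Domokos17} showed that the separating Noether number $\beta_{\mathrm{sep}}(G)$ is attained on a module of dimension at most $r+1$. Starting from this reduction and from work of Schefler, Zhao and Zhong, Huang \cite{Huang} computed $\beta_{\mathrm{sep}}(G)$ for every finite abelian group. The answer is a linear form in $n_1,\dots,n_r$ with rational coefficients, and one coefficient may depend on the arithmetic of $n_1$.

For $\beta(G)$ itself, recent progress has gone in two directions. Girard \cite{Girard} proved that $\DD(C_n^r)\sim rn$ for fixed $r$. Gao, Geroldinger, Wang and Zeng \cite{GGWZ} sharpened this to $\DD(C_n^r)=\DD^*(C_n^r)$ for all sufficiently large $n$, and they disproved this equality in large rank whenever $n$ is not a prime power. On the other hand, Wang \cite{Wang} showed that in every fixed rank $r\ge5$ the difference $\DD(G)-\DD^*(G)$ can be of the order of $\exp(G)$. So $\DD^*(G)$ is not even the correct main term for general groups of bounded rank. To describe the correct one, it is natural to look for a substitute for Domokos' reduction.

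\begin{question}\label{question}
Is the Noether number of a finite abelian group controlled by modules whose dimension is bounded in terms of the rank alone?
\end{question}

\begin{remark}
Dimension $r+1$ does not give the exact value. Let $G=C_n^3\oplus C_{2n}$ with $n\ge3$ odd, so that $\beta(G)>5n-3$ by \cite{GS}. We claim that $\beta(G,V)\le 5n-3$ if $\dim V\le5$. Otherwise there is a zero-sum free sequence of length $5n-3$ with at most five distinct terms. It has the form $g^n\prod_{i=1}^5g_i^{k_i}$ with $\sum k_i=4n-3$. Since $nG\cong C_2$, the second factor is zero-sum free modulo $nG$, and in particular $k_i<n$. In $G/nG\cong C_n^4$ there is a relation $\sum c_ig_i=0$ with $\gcd(c_1,\dots,c_5)=1$. The least nonnegative residue of $tc_i$ modulo $n$ exceeds $k_i$ for at most $n-1-k_i$ classes $t$. This excludes at most $n-2$ classes in total, and a remaining class $t\neq0$ gives a contradiction.
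\end{remark}

We answer Question~\ref{question} affirmatively up to an error $o(\exp G)$, and we describe the main term. The description uses \emph{patterns} (Definition~\ref{def:pattern}). A pattern $X$ of size $k$ is a finite family of integer lattices in at most $k$ coordinates. It has a \emph{value} $\val(X)\in\mathbb Q$, which is computed by linear programming and does not involve any group. A group \emph{realizes} $X$ if a certain system of bilinear congruences is solvable. Throughout, we put
\[
\kappa=\kappa(r)=\binom{2r-1}{r}.
\]

\begin{theorem}\label{main}
Let $r\in\N$ and $\varepsilon>0$. There are $N\in\N$ and a finite set $\mathcal P$ of patterns of size at most $\kappa$ such that {\rm(1)} and {\rm(2)} hold for every finite abelian group $G$ of rank at most $r$ and exponent $n\ge N$.
\begin{enumerate}
\item[\rm(1)] The group $G$ realizes some $X\in\mathcal P$. If $v$ is the largest value of such a pattern, then
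\[
vn-\kappa<\beta(G)\le (v+\varepsilon)n .
\]
\item[\rm(2)] There is a $G$-module $V$ with $\dim V\le\kappa+1$ and $\beta(G,V)\ge\beta(G)-\varepsilon n$.
\end{enumerate}
Moreover, the following holds.
\begin{enumerate}
\item[\rm(3)] Let $G_1,G_2,\dots$ be finite abelian groups of rank at most $r$ with $\exp(G_\nu)\to\infty$ and $\beta(G_\nu)/\exp(G_\nu)\to c$. Then $c$ is rational, and $\beta(G_\nu)>c\exp(G_\nu)-\kappa$ for all large $\nu$.
\end{enumerate}
\end{theorem}

By (2), an exhaustive search computes $\DD(G)$ up to a factor $1+o(1)$ in time polynomial in $|G|$, in every fixed rank. When the ratios of the invariant factors are fixed, the formula takes the following form.

\begin{corollary}\label{cor}
Fix positive integers $m_1\mid\cdots\mid m_r$, and let $G(n)=C_{m_1n}\oplus\cdots\oplus C_{m_rn}$.
\begin{enumerate}
\item[\rm(1)] For every $\varepsilon>0$ there are rational numbers $c_1,\dots,c_t$ and finite systems $\mathcal E_1,\dots,\mathcal E_t$ of polynomial equations over $\Z$ such that, for all large $n$,
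\[
c(n)\,n-\kappa<\beta(G(n))\le\bigl(c(n)+\varepsilon\bigr)n,
\quad\text{where}\quad
c(n)=\max\{c_i\mid \mathcal E_i\text{ is solvable mod }m_rn\}.
\]
\item[\rm(2)] The number $c=\limsup_{n\to\infty}\beta(G(n))/n$ is rational. There is a number field $F$ such that
\[
cp-\kappa<\beta(G(p))\le cp+o(p)
\]
for all large primes $p$ that split completely in $F$.
\end{enumerate}
\end{corollary}

These results stop short of an exact determination of $\beta(G)$. The proof gives no bound for $N$ or $|\mathcal P|$, and we have no closed expression for the limits. In particular, the rank three conjecture remains open. Our proof reduces its asymptotic form $\DD(G(n))\sim\DD^*(G(n))$ to prime $n$ and to zero-sum free sequences with at most $\kappa(3)=10$ distinct terms.

The closest earlier work is Zakharov's theorem \cite{Zakharov} on the Erd\H os--Ginzburg--Ziv constant of $\F_p^r$, which is asymptotically attained on at most $\kappa+1$ distinct elements as the prime $p$ grows. His convex flags are the model for our patterns, and Lemma~\ref{lem:weak} is his. For zero-sum free sequences of length $(d+o(1))n$ over $C_n^d\oplus E$ with $|E|$ bounded, a projection with essentially finite support is constructed in \cite{GGWZ}, where real multiplicities are used as well. Our growth argument descends from Alon and Dubiner \cite{AD} and uses the averaging method of Coulhon and Saloff-Coste \cite{CSC}.

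Two steps allow us to treat arbitrary groups of bounded rank. The first splits almost all of a long sequence into boundedly many parts, each of which can imitate many copies of any one of its terms. It needs no hypothesis on the subgroups of $G$. The second reduces the number of parts to $\kappa$ without any loss. Here we transport the pattern through characteristic zero to $\F_p^r$, for an auxiliary prime $p$ unrelated to $|G|$.

Section~\ref{pre} introduces patterns and records the known results that we use. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{proofs}.

\section{Preliminaries}\label{pre}

From now on $G$ is an additively written finite abelian group of rank at most $r$ and exponent $n\ge2$. Thus $G$ embeds in $(\Z/n\Z)^r$ and $|G|\le n^r$. For integers $a\le b$ we write $[a,b]=\{a,\dots,b\}$. If $x$ is a vector with nonnegative coordinates, $|x|$ is their sum. Inequalities between vectors are meant coordinatewise.

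A \emph{sequence} over $G$ is a finite unordered list of elements, written multiplicatively. Its length is $|S|$. Subsequences $T\mid S$ are regarded as sets of positions, and $T^{-1}S$ is the complement of $T$. Let $\Sigma_u(S)$ be the set of sums of the subsequences of length $u$, and let $H(S)$ be the subgroup generated by the differences of the terms of $S$. For every term $g$ of $S$ we have $\Sigma_u(S)\subseteq ug+H(S)$.

A sequence is \emph{zero-sum free} if no nonempty subsequence has sum $0$. Let $\dd(G)=\DD(G)-1$ be the largest length of a zero-sum free sequence. Let $\dd^{(k)}(G)$ be the largest length of one with at most $k$ distinct terms.

\begin{lemma}\label{lem:standard}
There is a constant $c_r$ such that $n\le\beta(G)=\dd(G)+1\le c_rn$. For every $k\in\N$ there is a $G$-module $V$ with $\dim V\le k+1$ and $\beta(G,V)\ge \dd^{(k)}(G)+1$.
\end{lemma}

\begin{proof}
Identify $G$ with its character group. If $V$ is a direct sum of characters, the monomials that minimally generate $\mathbb C[V]^G$ correspond to the minimal zero-sum sequences in these characters \cite{Schmid91}. Appending the negative of its sum to a zero-sum free sequence gives a minimal zero-sum sequence. This proves everything except the upper bound. That bound follows from the theorem of Alon and Dubiner \cite{AD}: any $c_rn$ terms in $(\Z/n\Z)^r$ include $n$ with sum zero.
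\end{proof}

We now define the objects that appear in the formula. Informally, $X_J$ lists the congruences that are imposed on the multiplicities of a zero-sum sequence with support $J$.

\begin{definition}\label{def:pattern}
A \emph{pattern} of size $k\ge1$ is a family $X=(X_J)$ of subgroups $X_J\le\Z^J$, indexed by the nonempty sets $J\subseteq[1,k]$, such that restriction of coordinates maps $X_{J'}$ into $X_J$ whenever $J\subseteq J'$. Put
\[
X_J^*=\{x\in\R^J\mid a\cdot x\in\Z\text{ for all }a\in X_J\}.
\]
A vector $w\in\R_{\ge0}^k$ is \emph{admissible} if there are no $J$ and $x\in X_J^*$ with $0<x_j<w_j$ for all $j\in J$. The \emph{value} $\val(X)$ is the supremum of $|w|$ over the admissible vectors $w$.

The group $G$ \emph{realizes} $X$ if there are $g_1,\dots,g_k\in G$ with the following property. For every $J$ and every $a\in X_J$, there is a homomorphism $\varphi\colon G\to\Z/n\Z$ with $\varphi(g_j)=a_j \bmod n$ for all $j\in J$.
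\end{definition}

It is enough to check the last condition on a basis of each $X_J$. There are only countably many patterns.

\begin{remark}
A basis of the group $G(n)$ in Corollary~\ref{cor} realizes the pattern $X_J=\bigoplus_{j\in J}(m_r/m_j)\Z$. Here $w$ is admissible exactly when $w_j\le m_j/m_r$ for all $j$. The value is $(m_1+\cdots+m_r)/m_r$, so this pattern accounts for the classical bound $\DD^*$.
\end{remark}

The lower bound in our formula is immediate from the definitions.

\begin{lemma}\label{lem:lower}
Let $X$ be a pattern of size $k$. Then $\val(X)$ is attained and is rational. If $G$ realizes $X$, then $\dd^{(k)}(G)\ge\val(X)\,n-k$.
\end{lemma}

\begin{proof}
The admissible vectors form a closed set containing $0$. This set lies in the unit cube, because $1\in X_{\{j\}}^*$. On the unit cube, a basis of $X_J$ takes only finitely many integer values. By Fourier--Motzkin elimination of $x$, the admissible set is therefore a finite union of sets defined by finitely many rational linear inequalities. Hence the maximum of $|w|$ exists and is rational.

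Let $w$ attain it, let $g_1,\dots,g_k$ realize $X$, and take $\max\{0,\lceil w_jn\rceil-1\}$ copies of $g_j$. Suppose that a nonempty zero-sum subsequence uses $u_j>0$ copies for $j\in J$, and no others. Applying the homomorphisms $\varphi$ gives $u/n\in X_J^*$. But $0<u_j/n<w_j$, contrary to admissibility.
\end{proof}

The constant $\kappa$ comes from the next lemma, which is a form of Zakharov's bound for the weak Erd\H os--Ginzburg--Ziv constant. We include a proof.

\begin{lemma}[\cite{Zakharov}]\label{lem:weak}
Let $p$ be a prime, let $k>\kappa$, and let $h_1,\dots,h_k\in\F_p^r$. There is $x\in[0,p-1]^k$ with $1\le|x|\le p$ and $\sum x_ih_i=0$.
\end{lemma}

\begin{proof}
Write $[h]$ for the basis elements of the group algebra of $\F_p^r$ over $\F_p$. This algebra is $\F_p[Y_1,\dots,Y_r]/(Y_1^p,\dots,Y_r^p)$, with augmentation ideal $I=(Y_1,\dots,Y_r)$. The ideal $I^r$ has codimension at most $\kappa$, and $I^{r(p-1)}$ is spanned by $\sum_h[h]$. Hence there is $\Phi=\sum a_i[h_i]\in I^r$ with, say, $a_1\ne0$, and all coefficients of $\Phi^{p-1}$ are equal.

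Suppose that no $x$ exists. Then the coefficient of $[0]$ in $\Phi^{p-1}$ is $0$. Also, the only way to write $-h_1$ as a sum of $p-1$ of the $h_i$ is to use the index $1$ every time. So the coefficient of $[-h_1]$ is $a_1^{p-1}\ne0$, a contradiction.
\end{proof}

Finally, we need a standard device for changing the modulus.

\begin{lemma}\label{lem:transfer}
If a finite system of polynomial equations over $\Z$ is solvable modulo arbitrarily large integers, then it has a solution in a number field $F$. Consequently it is solvable modulo all but finitely many of the infinitely many primes that split completely in $F$.
\end{lemma}

\begin{proof}
If there were no solution over $\overline{\mathbb Q}$, the Nullstellensatz would give a nonzero integer in the ideal generated by the equations over $\Z$. This integer would be divisible by every modulus for which the system is solvable. For the last assertion, reduce the solution modulo a prime ideal of degree one at which it is integral.
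\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{cor}}\label{proofs}

We first show that a long zero-sum free sequence gives rise to a pattern of nearly the same value. We then reduce the size of that pattern to $\kappa$. The starting point is an expansion lemma. Its first part gives steady growth of any set under translation. Its second part shows that a dense set can grow slowly only because of a homomorphism with small values.

\begin{lemma}\label{lem:expansion}
Let $H\le G$ be generated by a set $E$. Let $A$ be a subset of a coset of $H$, with density $\alpha=|A|/|H|$ satisfying $0<\alpha\le\frac12$. Put
\[
\gamma=\max_{e\in E}\frac{|(A+e)\setminus A|}{|H|}.
\]
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item We have $(\alpha+\gamma)^{1/(2r)}\ge\alpha^{1/(2r)}+\dfrac1{24r^2n}$.
\item For all $\alpha_*,\eta\in(0,1)$ there is $K=K(r,\alpha_*,\eta)\in\N$ with the following property. If $\alpha\ge\alpha_*$, $\gamma\le1/(\eta n)$ and $n\ge K$, then there is a nonzero homomorphism $\chi\colon H\to\Z/n\Z$ that maps $E$ into the image of $[-K,K]$.
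\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $A\subseteq H$. We claim that for $n^{-1/2}\le\theta\le1$ there is $B\subseteq H$ with
\begin{equation}\label{eq:box}
|B|\ge\theta^{2r}|H|
\qquad\text{and}\qquad
|(A+b)\setminus A|\le 2r\theta n\,\gamma|H|\quad\text{for all }b\in B.
\end{equation}
Choose $e_1,\dots,e_k\in E$ generating $H$ such that each index $t_i=[\langle e_1,\dots,e_i\rangle:\langle e_1,\dots,e_{i-1}\rangle]$ is at least $2$. Then $t_i\le n$ and $\prod t_i=|H|\le n^r$. Put $T=\lceil\theta n\rceil\ge\sqrt n$ and $u_i=\min\{t_i,T\}$, and let
\[
B=\Bigl\{\sum x_ie_i\ \Big|\ x_i\in[0,u_i-1]\Bigr\}.
\]
At most $2r$ of the $t_i$ exceed $T$, so $|B|=\prod u_i\ge\theta^{2r}|H|$. By concavity of the logarithm,
\[
\sum(u_i-1)\le(T-1)\sum\frac{\log u_i}{\log T}\le2r\theta n .
\]
Since $b\mapsto|(A+b)\setminus A|$ is subadditive, \eqref{eq:box} follows.

(a) Take $\theta=(2\alpha)^{1/(2r)}$, which is allowed because $\alpha\ge n^{-r}$. Then $|B|\ge2|A|$. Since $\sum_{b\in H}|(A+b)\cap A|=|A|^2$, some $b\in B$ has $|(A+b)\setminus A|\ge|A|/2$. Hence $\gamma\ge\alpha x$, where $x=1/(4r\theta n)\le1$. Using $(1+x)^{1/(2r)}\ge1+x/(4r)$ and $\theta\le\sqrt2\,\alpha^{1/(2r)}$, we obtain (a).

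(b) Take $\theta=\eta\alpha_*/(8r)$, which is allowed when $n\ge\theta^{-2}$. By \eqref{eq:box}, $|(A+b)\cap A|\ge\frac34|A|$ for all $b\in B$. Let $\zeta=e^{2\pi i/n}$, and for $\chi\in\Hom(H,\Z/n\Z)$ put
\[
f(\chi)=\frac1{|H|}\sum_{a\in A}\zeta^{\chi(a)},
\qquad
g(\chi)=\frac1{|B|}\sum_{b\in B}\zeta^{\chi(b)}.
\]
The average of $|(A+b)\cap A|/|H|$ over $B$ is $\sum_\chi|f(\chi)|^2g(\chi)$. The term $\chi=0$ contributes $\alpha^2\le\alpha/2$. Parseval's identity gives $\sum|f|^2=\alpha$ and $\sum|g|^2=|H|/|B|\le\theta^{-2r}$. By the Cauchy--Schwarz inequality,
\[
\frac\alpha4\le\sum_{\chi\ne0}|f(\chi)|^2|g(\chi)|\le\max_{\chi\ne0}|f(\chi)|\cdot\sqrt\alpha\,\theta^{-r}.
\]
So some $\chi\ne0$ has $|f(\chi)|\ge\theta^r\sqrt{\alpha_*}/4$. For $e\in E$, comparing $A$ with $A+e$ gives
\[
|1-\zeta^{\chi(e)}|\,|f(\chi)|\le2\gamma\le\frac2{\eta n}.
\]
As $|1-\zeta^s|\ge4|s|/n$ for $|s|\le n/2$, the class $\chi(e)$ has a representative of absolute value at most $2/(\eta\theta^r\sqrt{\alpha_*})$.
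\end{proof}

\medskip
It is convenient to work with a whole sequence of groups at once. Fix groups $G=G_\nu$ of rank at most $r$ with exponents $n=n_\nu\to\infty$, and fix a nonprincipal ultrafilter $\mathcal U$ on $\N$. \emph{Almost all} $\nu$ means all $\nu$ in some member of $\mathcal U$. Limits and the symbol $o(n)$ refer to $\mathcal U$. Sequences, subgroups and group elements depend on $\nu$, and we suppress this index. They need only be defined for almost all $\nu$. Patterns and admissible vectors do not depend on $\nu$.

All sequences below have length at most $c_rn$, and we define the \emph{mass} of $S$ by
\[
\mu(S)=\lim|S|/n .
\]

\begin{definition}\label{def:homogeneous}
A sequence $C$ is \emph{homogeneous} if $\mu(C)>0$ and there are integers $t=t_\nu=o(n)$ such that, for almost all $\nu$, the set $\Sigma_u(C)$ is a full coset of $H(C)$ whenever $t\le u\le|C|-t$.
\end{definition}

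In that range we have $ug\in\Sigma_u(C)$ for every term $g$ of $C$. Thus $C$ can imitate $u$ copies of $g$, even if $g$ occurs only once. The following proposition is the main combinatorial step.

\begin{proposition}\label{prop:homogeneous}
Every sequence of positive mass has a homogeneous subsequence.
\end{proposition}

\begin{proof}
Consider the number $\lim\log|H(T)|/\log n$, which lies between $0$ and $r$, for the subsequences $T$ of positive mass. Choose $T$ for which it exceeds its infimum by less than $\frac12$. Then
\begin{equation}\label{eq:index}
R\mid T\ \text{ and }\ \mu(R)>0
\quad\Longrightarrow\quad
[H(T):H(R)]<\sqrt n\ \text{ for almost all }\nu.
\end{equation}

\smallskip
\noindent
\textbf{Step 1}: \emph{Let $R\mid T$ have positive mass. There is $B\mid R$ of length $2\tau=o(n)$ such that $\Sigma_\tau(B)$ contains more than half of a coset of $H(B^{-1}R)$.}

For each $\nu$ we construct sequences $R_i$ and sets $A_i$, starting from $R_0=R$ and $A_0=\{0\}$. The set $A_i$ will lie in a coset of $H_i=H(R_i)$, and we put $\alpha_i=|A_i|/|H_i|$. If $\alpha_i>\frac12$, we stop and set $\tau=i$. Otherwise $H_i\ne\{0\}$, and we choose two terms $g,g'$ of $R_i$ that maximize
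\[
\gamma_i=\frac{|(A_i+g-g')\setminus A_i|}{|H_i|}.
\]
Delete them to obtain $R_{i+1}$. The set $(A_i+g)\cup(A_i+g')$ has density $\alpha_i+\gamma_i$ in a coset of $H_i$. Let $A_{i+1}$ be its largest intersection with a coset of $H_{i+1}$, so that $\alpha_{i+1}\ge\alpha_i+\gamma_i$. The process terminates, and $A_\tau\subseteq\Sigma_\tau(B)$, where $B$ consists of the deleted terms. It remains to prove that $\tau=o(n)$.

Suppose not. Choose a constant $\eta\in(0,1)$ with $2\eta<\lim\tau/n$ and $8\eta<\mu(R)$, and put $s=\lfloor\eta n\rfloor$. For almost all $\nu$ we have $2s<\tau$. Lemma~\ref{lem:expansion}(a), applied to the differences of the terms at each stage, gives
\[
\alpha_i\ge\alpha_*:=\Bigl(\frac{\eta}{25r^2}\Bigr)^{2r}\qquad\text{for }s\le i\le2s .
\]
Since $\sum_{s\le i<2s}\gamma_i\le\alpha_{2s}\le\frac12$, some $i=i_\nu\in[s,2s-1]$ has $\gamma_i\le1/(2s)\le1/(\eta n)$. Note that $\mu(R_i)\ge\mu(R)-4\eta>0$.

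Lemma~\ref{lem:expansion}(b) gives a nonzero $\chi\colon H_i\to\Z/n\Z$ that maps all differences of terms of $R_i$ into $[-K,K]$, where $K$ does not depend on $\nu$. One of these values is nonzero, so $[H_i:\ker\chi]\ge n/K$. Also, the terms of $R_i$ lie in at most $2K+1$ cosets of $\ker\chi$. The terms in the most popular coset form a sequence $R'$ of positive mass with $H(R')\subseteq\ker\chi$. This contradicts \eqref{eq:index}.

\smallskip
\noindent
\textbf{Step 2}: \emph{Setting aside a reserve.}

The subgroup may shrink during Step 1, so we first reserve some terms that can make up for this. Put $L=\lceil\sqrt n\,\rceil$ and $\ell=1+\lfloor r\log_2n\rfloor$. Every nonempty sequence $R$ has a nonempty subsequence $E$ with $|E|\le\ell$ and $H(E)=H(R)$. Starting from $T$, delete such a block from the current sequence $L\ell$ times. This uses $o(n)$ terms.

The subgroups of the blocks form a descending chain with at most $\ell$ distinct members. Hence there are $L$ consecutive blocks $E_1,\dots,E_L$ with the same subgroup $H$. Let $C$ be the sequence that remains just before $E_1$ is deleted. Then $E_1\cdots E_L\mid C$, $H(C)=H$ and $\mu(C)=\mu(T)$.

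Let $H'\le H$ have index at most $L$. Suppose that $Y\subseteq G/H'$ is a nonempty proper subset of a coset of $H/H'$. Then $Y$ is not invariant under $H(E_j)=H$, so the union of its translates by the terms of $E_j$ is larger than $Y$. It follows that
\begin{equation}\label{eq:reserve}
\Sigma_L(E_1\cdots E_L)+H'\ \text{ is a full coset of }H .
\end{equation}

\smallskip
\noindent
\textbf{Step 3}: \emph{The sequence $C$ is homogeneous.}

Apply Step 1 to $(E_1\cdots E_L)^{-1}C$, and then again to what remains. We obtain disjoint subsequences $B_1,B_2$ of lengths $2\tau_1,2\tau_2=o(n)$. Put $B=E_1\cdots E_LB_1B_2$ and $H'=H(B^{-1}C)$.

The set $\Sigma_{\tau_2}(B_2)$ contains more than half of a coset of $H'$. The set $\Sigma_{\tau_1}(B_1)$ contains more than half of a coset of a subgroup containing $H'$, and hence more than half of some coset of $H'$. Their sum therefore contains a full coset of $H'$. By \eqref{eq:index}, $[H:H']\le L$ for almost all $\nu$. So \eqref{eq:reserve} shows that $\Sigma_{t'}(B)$ is a full coset of $H$, where $t'=L+\tau_1+\tau_2$.

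Let $t=|B|=o(n)$. If $t\le u\le|C|-t$, we adjoin any fixed $u-t'$ terms of $B^{-1}C$ and conclude that $\Sigma_u(C)$ is a full coset of $H$.
\end{proof}

\medskip
Repeated application of Proposition~\ref{prop:homogeneous} exhausts almost all of a sequence.

\begin{corollary}\label{cor:decomposition}
For every sequence $S$ and every $\varepsilon>0$ there are finitely many disjoint homogeneous subsequences of $S$ whose masses add up to more than $\mu(S)-\varepsilon$.
\end{corollary}

\begin{proof}
Put $R_0=S$. As long as $\mu(R_j)\ge\varepsilon$, choose a homogeneous $C_{j+1}\mid R_j$ whose mass is at least half the supremum of the masses of such subsequences, and put $R_{j+1}=C_{j+1}^{-1}R_j$. By making $C_{j+1}$ empty for the exceptional indices, we may assume that $C_{j+1}\mid R_j$ for all $\nu$.

Suppose that the process never stops. For almost all $\nu$ there is a largest $j(\nu)\in[0,\nu]$ with $|R_{j(\nu)}|\ge\varepsilon n/2$. The sequence $R=R_{j(\nu)}$ has positive mass, so it has a homogeneous subsequence $C$. For each fixed $j$ we have $j(\nu)\ge j$, and hence $C\mid R_j$, for almost all $\nu$. Thus $\mu(C_{j+1})\ge\mu(C)/2$ for every $j$. This is impossible, because $\sum_j\mu(C_j)\le\mu(S)<\infty$.
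\end{proof}

\medskip
We next pass from homogeneous subsequences to a pattern. Only one term of each subsequence is needed.

\begin{lemma}\label{lem:extraction}
Let $C_1,\dots,C_k$ be disjoint homogeneous subsequences of a zero-sum free sequence, where $k\ge1$. There is a pattern $X$ of size $k$, realized by almost all $G_\nu$, with
\[
\val(X)\ge\mu(C_1)+\cdots+\mu(C_k).
\]
\end{lemma}

\begin{proof}
Choose a term $g_j$ of $C_j$. Let $X_{J,\nu}$ be the group of all $a\in\Z^J$ for which some homomorphism $G_\nu\to\Z/n\Z$ sends $g_j$ to $a_j$ for every $j\in J$. Put
\[
X_J=\{a\in\Z^J\mid a\in X_{J,\nu}\text{ for almost all }\nu\}.
\]
This is a pattern. Almost all $G_\nu$ realize it, because the groups $X_J$ are finitely generated. We show that $w=(\mu(C_1),\dots,\mu(C_k))$ is admissible.

Fix $J$, and let $\Lambda_\nu=\{u\in\Z^J\mid\sum_{j\in J}u_jg_j=0\}$, a lattice containing $n\Z^J$. Homomorphisms from a subgroup of $G$ to $\Z/n\Z$ extend to $G$. Hence
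\[
a\in X_{J,\nu}\quad\Longleftrightarrow\quad a\cdot u\equiv0\pmod n\ \text{ for all }u\in\Lambda_\nu .
\]
In other words, the uniform probability measure on the finite subgroup $n^{-1}\Lambda_\nu/\Z^J$ of $\R^J/\Z^J$ has the indicator function of $X_{J,\nu}$ as its Fourier transform. The weak limit of these measures has the indicator function of $X_J$ as its Fourier transform. It is therefore the Haar measure of $X_J^*/\Z^J$, which is positive on every neighbourhood of a point of this group. Consequently, for every $x\in X_J^*$ there are $u=u_\nu\in\Lambda_\nu$ with $\lim u/n=x$.

Suppose that $0<x_j<w_j$ for all $j\in J$. For almost all $\nu$, each $u_j$ is positive and lies in the range of Definition~\ref{def:homogeneous}. So $u_jg_j$ is the sum of $u_j$ terms of $C_j$. Together these terms form a nonempty zero-sum subsequence, a contradiction.
\end{proof}

\medskip
The size of the pattern obtained so far may grow as $\varepsilon\to0$. The next proposition removes this dependence. Its proof repeatedly replaces several elements by an average of them, and Lemma~\ref{lem:weak} supplies averages that are also integer combinations.

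\begin{proposition}\label{prop:compression}
Let $X$ be a pattern that is realized by groups of rank at most $r$ with arbitrarily large exponents. There is a pattern $X'$ of size at most $\kappa$ such that $\val(X')\ge\val(X)$ and every group realizing $X$ also realizes $X'$.
\end{proposition}

\begin{proof}
Let $w$ be admissible with $|w|=\val(X)$. If $w=0$, restrict $X$ to a single index. Otherwise discard the indices with $w_j=0$. We may thus assume that all of $w_1,\dots,w_k$ are positive.

\smallskip
\noindent
\textbf{Step 1}: \emph{The auxiliary prime.}

Embed a group of exponent $n$ that realizes $X$ in $(\Z/n\Z)^r$, and extend the homomorphisms. This gives a solution modulo $n$ of the system
\begin{equation}\label{eq:system}
\varphi_{J,a}\cdot v_j=a_j\qquad(j\in J,\ a\text{ in a fixed basis of }X_J),
\end{equation}
whose unknowns $v_j$ and $\varphi_{J,a}$ are vectors of length $r$. By Lemma~\ref{lem:transfer}, the system is solvable modulo infinitely many primes. Each of the maps
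\begin{equation}\label{eq:cokernel}
\Z^J\longrightarrow\Hom(X_J,\Z),\qquad m\longmapsto(a\mapsto a\cdot m),
\end{equation}
has finite cokernel. Fix a prime $p$ that divides the order of none of these cokernels, together with a solution $v_j,\varphi_{J,a}\in\F_p^r$ of \eqref{eq:system}.

\smallskip
\noindent
\textbf{Step 2}: \emph{An optimization problem.}

A \emph{type} is a pair $\tau=(J_\tau,b_\tau)$, where $\emptyset\ne J_\tau\subseteq[1,k]$ and $b_\tau\in\Hom(X_{J_\tau},\Z)$, with two properties:
\begin{enumerate}[label=\rm(\roman*)]
\item there is $m_\tau\in\Z^{J_\tau}$ with $b_\tau(a)=a\cdot m_\tau$ for all $a\in X_{J_\tau}$;
\item the compact convex set
\[
Q_\tau=\{y\in\R_{\ge0}^{J_\tau}\mid |y|\le1\text{ and }a\cdot y=b_\tau(a)\text{ for all }a\in X_{J_\tau}\}
\]
contains a point all of whose coordinates are positive.
\end{enumerate}
We fix $m_\tau$ for each type. Vectors indexed by $J_\tau$ are extended by zeros when necessary. For $J\supseteq J_\tau$ we regard $b_\tau$ as a function on $X_J$ by restriction of coordinates.

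By (ii), the integers $b_\tau(a)$ are bounded on a basis of $X_{J_\tau}$, so there are finitely many types. The positive points are dense in $Q_\tau$. Also $0\notin Q_\tau$. Indeed, otherwise $b_\tau=0$, and a small multiple of a positive point of $Q_\tau$ would contradict the admissibility of $w$.

Let $\Omega$ be the set of nonnegative vectors $\lambda=(\lambda_\tau)$ for which there are $y_\tau\in Q_\tau$ with
\begin{equation}\label{eq:feasible}
\sum_\tau\lambda_\tau y_\tau\le w .
\end{equation}
The set $\Omega$ is compact, since the $Q_\tau$ are compact and avoid $0$. Giving weight $w_j$ to the type $(\{j\},a\mapsto a_j)$ yields a point of $\Omega$ of total weight $|w|$. Using the bases fixed in Step 1, define
\[
\psi(\tau)=\sum_{J\supseteq J_\tau}\Bigl(1+\sum_{a\text{ in the basis of }X_J}b_\tau(a)^2\Bigr).
\]
Among the points of $\Omega$ that maximize $|\lambda|$, choose one that minimizes $\sum\lambda_\tau\psi(\tau)$. Fix points $y_\tau$ as in \eqref{eq:feasible}, and let $\mathcal T=\{\tau\mid\lambda_\tau>0\}$. We have $|\lambda|\ge|w|$.

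\smallskip
\noindent
\textbf{Step 3}: \emph{We have $|\mathcal T|\le\kappa$.}

Suppose not, and put $h_\tau=\sum_jm_{\tau,j}v_j\in\F_p^r$. Lemma~\ref{lem:weak} gives a nonempty $I\subseteq\mathcal T$ and integers $x_\tau\in[1,p-1]$, for $\tau\in I$, with $\sum x_\tau\le p$ and $\sum x_\tau h_\tau=0$. Put $J=\bigcup_{\tau\in I}J_\tau$ and $\xi_\tau=x_\tau/p$. Applying the linear forms $\varphi_{J,a}$, we obtain
\[
\sum_{\tau\in I}x_\tau b_\tau(a)\equiv0\pmod p\qquad\text{for all }a\in X_J.
\]
Hence $b=\sum_{\tau\in I}\xi_\tau b_\tau$ belongs to $\Hom(X_J,\Z)$.

We check that $\sigma=(J,b)$ is a type. The function $pb$ is the image of $\sum x_\tau m_\tau$ under \eqref{eq:cokernel}. By the choice of $p$, the function $b$ lies in the image too, which is (i). Moreover $\sum_{\tau\in I}\xi_\tau Q_\tau\subseteq Q_\sigma$, and choosing positive points of the $Q_\tau$ gives (ii).

For small $t>0$, decrease $\lambda_\tau$ by $t\xi_\tau$ for each $\tau\in I$, and then increase $\lambda_\sigma$ by $t$. The new vector lies in $\Omega$. Indeed, we assign the added weight to the point $\sum\xi_\tau y_\tau\in Q_\sigma$ and use the convexity of $Q_\sigma$; the left side of \eqref{eq:feasible} is then unchanged. The total weight increases by $t(1-\sum\xi_\tau)\ge0$. Maximality forces $\sum\xi_\tau=1$, and since each $\xi_\tau<1$, we have $|I|\ge2$.

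We claim that
\begin{equation}\label{eq:potential}
\psi(\sigma)<\sum_{\tau\in I}\xi_\tau\psi(\tau).
\end{equation}
For each set containing $J$, the corresponding summands satisfy the weak inequality, by convexity of the square. If $J_\tau\ne J$ for some $\tau\in I$, the right side has an additional positive summand, indexed by $J_\tau$. If $J_\tau=J$ for all $\tau\in I$, then the $b_\tau$ are distinct functions on $X_J$, and the inequality for the summands indexed by $J$ is strict. This proves \eqref{eq:potential}. So the new vector has the same total weight and a smaller value of $\sum\lambda_\tau\psi(\tau)$, a contradiction.

\smallskip
\noindent
\textbf{Step 4}: \emph{The new pattern.}

For nonempty $I\subseteq\mathcal T$, put $J(I)=\bigcup_{\tau\in I}J_\tau$ and
\[
X'_I=\bigl\{(b_\tau(a))_{\tau\in I}\bigm| a\in X_{J(I)}\bigr\}.
\]
This is a pattern with index set $\mathcal T$. By (i), if $g_1,\dots,g_k$ realize $X$ in some group, then the elements $\sum_jm_{\tau,j}g_j$ realize $X'$ in that group.

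It remains to show that $(\lambda_\tau)_{\tau\in\mathcal T}$ is admissible for $X'$. Suppose that $x\in(X'_I)^*$ and $0<x_\tau<\lambda_\tau$ for all $\tau\in I$. By \eqref{eq:feasible}, we have $\sum_{\tau\in I}x_\tau y_\tau\le\rho w$ for some $\rho<1$. Choose positive points $y'_\tau\in Q_\tau$ so close to $y_\tau$ that $z=\sum_{\tau\in I}x_\tau y'_\tau$ satisfies $0<z_j<w_j$ for all $j\in J(I)$. For $a\in X_{J(I)}$ we have
\[
a\cdot z=\sum_{\tau\in I}x_\tau b_\tau(a)\in\Z .
\]
This contradicts the admissibility of $w$. Hence $\val(X')\ge|\lambda|\ge\val(X)$.
\end{proof}

\medskip
We now combine these results. Because the bound $\kappa$ does not depend on $\varepsilon$, a second application of Lemma~\ref{lem:extraction} produces a single pattern whose value is exactly the limit.

\begin{proposition}\label{prop:limit}
Let $c=\lim\beta(G)/n$. There is a pattern of size at most $\kappa$ and value $c$ that is realized by almost all $G_\nu$.
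\end{proposition}

\begin{proof}
By Lemma~\ref{lem:standard}, we have $1\le c<\infty$, and a longest zero-sum free sequence has mass $c$. Let $0<\varepsilon<1$. Corollary~\ref{cor:decomposition} and Lemma~\ref{lem:extraction} give a pattern of value greater than $c-\varepsilon$ that is realized by almost all $G_\nu$. By Proposition~\ref{prop:compression}, we may take it to have size at most $\kappa$. Lemma~\ref{lem:lower} then gives $\lim\dd^{(\kappa)}(G)/n\ge c-\varepsilon$. As $\varepsilon$ is arbitrary,
\[
\lim\dd^{(\kappa)}(G)/n=c .
\]

Take a zero-sum free sequence of length $\dd^{(\kappa)}(G)$ with at most $\kappa$ distinct terms. Split it into $\kappa$ constant subsequences, some of which may be empty. A constant sequence $C$ of positive mass is homogeneous, because $H(C)=\{0\}$. So we have at most $\kappa$ disjoint homogeneous subsequences of total mass $c$. Lemma~\ref{lem:extraction} yields a pattern $X$ of size at most $\kappa$ with $\val(X)\ge c$, realized by almost all $G_\nu$. By Lemma~\ref{lem:lower}, $\val(X)\le c$.
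\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) If $G$ realizes a pattern $X$ of size at most $\kappa$, then Lemmas~\ref{lem:standard} and~\ref{lem:lower} give a module $V$ of dimension at most $\kappa+1$ with
\begin{equation}\label{eq:lower}
\beta(G)\ge\beta(G,V)>\val(X)\,n-\kappa .
\end{equation}
So only the existence of a realized pattern satisfying the upper bound needs proof. Enumerate the patterns of size at most $\kappa$ as $X^{(1)},X^{(2)},\dots$. Suppose that (1) fails for all choices of $N$ and $\mathcal P$. Then for every $\nu$ there is a group $G_\nu$ of rank at most $r$ and exponent $n_\nu>\nu$ such that
\[
\beta(G_\nu)>\bigl(\val(X^{(i)})+\varepsilon\bigr)n_\nu
\]
for every $i\le\nu$ for which $G_\nu$ realizes $X^{(i)}$. Proposition~\ref{prop:limit} gives a fixed $i$ such that almost all $G_\nu$ realize $X^{(i)}$ and $\lim\beta(G_\nu)/n_\nu=\val(X^{(i)})$. This is a contradiction.

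(2) Take $N$ and $\mathcal P$ from (1) with $\varepsilon/2$ in place of $\varepsilon$, increase $N$ so that $N\ge2\kappa/\varepsilon$, and use \eqref{eq:lower}.

(3) By Proposition~\ref{prop:limit} and Lemma~\ref{lem:lower}, the number $c$ is rational. Suppose that $\beta(G_\nu)\le c\exp(G_\nu)-\kappa$ for infinitely many $\nu$. Choose $\mathcal U$ to contain the set of these $\nu$. Then Proposition~\ref{prop:limit} contradicts \eqref{eq:lower}.
\end{proof}

It remains to express the realization of a pattern in $G(n)$ by congruences.

\begin{proof}[Proof of Corollary~\ref{cor}]
Here the group $G(n)$ has exponent $m_rn$. Its homomorphisms to $\Z/m_rn\Z$ are the maps
\[
(x_1,\dots,x_r)\longmapsto\sum_{i=1}^r\frac{m_r}{m_i}\,\varphi_ix_i
\qquad(\varphi_1,\dots,\varphi_r\in\Z).
\]
Hence $G(n)$ realizes a pattern $X$ if and only if the system
\[
\mathcal E(X):\qquad
\sum_{i=1}^r\frac{m_r}{m_i}\,\varphi_{J,a,i}\,x_{j,i}=a_j
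\qquad(j\in J,\ a\text{ in a basis of }X_J)
\]
is solvable modulo $m_rn$. This system does not depend on $n$. Part (1) now follows from Theorem~\ref{main}(1), applied with $\varepsilon/m_r$. We take the systems $\mathcal E(X)$ and the numbers $m_r\val(X)$ for $X\in\mathcal P$.

For (2), choose integers $n_\nu\to\infty$ with $\beta(G(n_\nu))/n_\nu\to c$. Proposition~\ref{prop:limit} gives a pattern $X$ of size at most $\kappa$ with $m_r\val(X)=c$ that is realized by infinitely many of the groups $G(n_\nu)$. In particular, $c$ is rational. The system $\mathcal E(X)$ is solvable modulo $m_r$ and modulo arbitrarily large integers. Let $F$ be the number field given by Lemma~\ref{lem:transfer}. If $p$ is large and splits completely in $F$, then $\mathcal E(X)$ is solvable modulo $p$, and hence modulo $m_rp$ by the Chinese remainder theorem. So $G(p)$ realizes $X$, and \eqref{eq:lower} gives $\beta(G(p))>cp-\kappa$. The upper bound holds by the definition of $c$.
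\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
N. Alon and M. Dubiner,
A lattice point problem and additive number theory,
Combinatorica 15 (1995), 301--309.

\bibitem{CSC}
T. Coulhon and L. Saloff-Coste,
Isop\'erim\'etrie pour les groupes et les vari\'et\'es,
Rev. Mat. Iberoamericana 9 (1993), 293--314.

\bibitem{Domokos17}
M. Domokos,
Degree bound for separating invariants of abelian groups,
Proc. Amer. Math. Soc. 145 (2017), 3695--3708.

\bibitem{GG06}
W. Gao and A. Geroldinger,
Zero-sum problems in finite abelian groups: a survey,
Expo. Math. 24 (2006), 337--369.

\bibitem{GGWZ}
W. Gao, A. Geroldinger, G. Wang, and X. Zeng,
A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant,
arXiv:2611.24775, 2026.

\bibitem{GS}
A. Geroldinger and R. Schneider,
On Davenport's constant,
J. Combin. Theory Ser. A 61 (1992), 147--152.

\bibitem{Girard}
B. Girard,
An asymptotically tight bound for the Davenport constant,
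J. \'Ec. polytech. Math. 5 (2018), 605--611.

\bibitem{Huang}
J. Huang,
The separating Noether number of finite abelian groups,
arXiv:2603.23164, 2026.

\bibitem{Noether16}
E. Noether,
Der Endlichkeitssatz der Invarianten endlicher Gruppen,
Math. Ann. 77 (1916), 89--92.

\bibitem{Olson}
J. E. Olson,
A combinatorial problem on finite Abelian groups, I and II,
J. Number Theory 1 (1969), 8--10 and 195--199.

\bibitem{PRT}
C. G. Pop, G. C. Rad, and G. C. \c{T}urca\c{s},
Integral zero-sum incidence identities and Davenport constants in rank three,
arXiv:2611.20197, 2026.

\bibitem{Schmid91}
B. J. Schmid,
Finite groups and invariant theory,
in: Topics in Invariant Theory, Lecture Notes in Math. 1478, Springer, 1991, 35--66.

\bibitem{Wang}
G. Wang,
Disproving conjectures on the Davenport and Narkiewicz constants,
arXiv:2609.29878, 2026.

\bibitem{Zakharov}
D. Zakharov,
Convex geometry and the Erd\H os--Ginzburg--Ziv problem,
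arXiv:2002.09892.

\end{thebibliography}
\end{document}
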